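\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vt}{\vartheta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\title[Regional Hardy inequalities on convex sets]{Best constants for regional fractional Hardy inequalities on convex sets when $sp<1$}
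\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We address a problem of Bianchi, Brasco and Zagati on the sharp constant in the regional fractional Hardy inequality on convex sets for $sp<1$. On the epigraph of a convex function, this constant is that of the half-space whenever the Lipschitz constant lies below a threshold, which tends to infinity as $sp\to1$. On every convex cone we identify it with an infimum on the sphere. For wedges, the half-space value is taken exactly when the opening is at least a critical angle $\theta_*\in(0,\pi)$.
\end{abstract}

\maketitle

\section{Introduction}
A Hardy inequality bounds the energy of a function from below by a norm with a singular weight. When the weight is a power of the distance to the boundary, the best constant reflects the shape of the domain, and it is known for few classes of sets. This paper concerns the \emph{regional} fractional energy, which for $p=2$ is a multiple of the Dirichlet form of the censored stable process \cite{BBC}. For $0<s<1$, $1<p<\infty$ and an open set $\Om\subsetneq\R^d$, it is given by
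$$
\cE_\Om(u)=\int_\Om\int_\Om\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\,dy\,dx.
$$
Let $\de_\Om(x)=\operatorname{dist}(x,\partial\Om)$, and let $\cH(\Om)$ be the largest constant such that
\begin{equation}\label{Hardy}
\cE_\Om(u)\geq\cH(\Om)\int_\Om\frac{|u(x)|^p}{\de_\Om(x)^{sp}}\,dx,\qquad u\in C_c^1(\Om).
\end{equation}
For a half-space and $sp\neq1$, Bogdan and Dyda \cite{BD} ($p=2$) and Frank and Seiringer \cite[Theorem 1.1]{FS2} (all $p$) proved that $\cH(\R^d_+)=\cD_d$, where
\begin{equation}\label{D}
\cD_d=\frac{2\pi^{\frac{d-1}{2}}\Gamma\left(\frac{1+sp}{2}\right)}{\Gamma\left(\frac{d+sp}{2}\right)}\int_1^\infty\frac{\left|1-t^{(sp-1)/p}\right|^p}{(t-1)^{1+sp}}\,dt.
\end{equation}
When $sp>1$, the same value is sharp on every convex domain, by a theorem of Loss and Sloane \cite{LS}. Recent results on bounded $C^{1,1}$ sets can be found in \cite{DT}.

The range $sp<1$ behaves differently. Dyda \cite{Dy} showed that $\cH$ then vanishes on bounded Lipschitz domains, while it is positive on the epigraph
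$$
\Om_f=\{(x',x_d)\in\R^{d-1}\times\R\colon x_d>f(x')\}
$$
of a Lipschitz function $f$. Bianchi, Brasco and Zagati \cite[Remark 1.1]{BBZ} posed the problem of finding $\cH(\Om_f)$ for convex $f$, and noted that it is open even for convex cones. To our knowledge, the half-space has remained the only such set with a known constant. The related question in which the double integral is taken over $\R^d\times\R^d$ is the main subject of \cite{BBZ,BSZ} and is not treated here.

\subsection{Hardy inequality on convex epigraphs}
We begin with a counterpart of the Loss--Sloane theorem for $sp<1$.

\begin{thm}\label{thm1}
Let $d\geq2$, $p>1$ and $0<s_0\leq s<1/p$. There is $c=c(d,p,s_0)>0$ with the following property. If $f\colon\R^{d-1}\to\R$ is convex and $L$-Lipschitz, where
\begin{equation}\label{assumption}
L(1+L)^{d-1}\leq \frac{c}{(1-sp)^{p-1}},
\end{equation}
then
\begin{equation}\label{HardyEpi}
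\cE_{\Om_f}(u)\geq\cD_d\int_{\Om_f}\frac{|u(x)|^p}{\de_{\Om_f}(x)^{sp}}\,dx,\qquad u\in C_c^1(\Om_f).
\end{equation}
The constant cannot be increased, that is, $\cH(\Om_f)=\cD_d$.
\end{thm}

For fixed $s$, this gives the sharp constant of all convex epigraphs of small slope. For an \emph{arbitrary} convex Lipschitz $f$, it gives the sharp constant for all $s$ in an interval with right endpoint $1/p$. No smoothness of $f$ is required. Corollary \ref{cor} below shows that some restriction like \eqref{assumption} is necessary, and that for $p>d$ this one is optimal up to the value of $c$.

\subsection{Hardy inequality on convex cones}
For cones no condition on the slope is needed.

\begin{thm}\label{thm2}
Let $d\geq2$, $p>1$ and $0<s<1/p$. Let $K\subsetneq\R^d$ be a nonempty open convex cone with vertex at the origin, and let $\Sigma=K\cap\Sd$. Then
\begin{equation}\label{cone}
\cH(K)=\inf_g\frac{\cQ(g)}{\cN(g)},
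\end{equation}
where $g$ runs over the nonnegative, nonzero Lipschitz functions on $\Sigma$, and
$$
\cQ(g)=2\int_\Sigma\int_\Sigma\int_1^\infty\frac{\left|g(\om)-t^{(sp-d)/p}g(\si)\right|^p}{|\om-t\si|^{d+sp}}\,t^{d-1}\,dt\,d\si\,d\om,\qquad
\cN(g)=\int_\Sigma\frac{|g(\om)|^p}{\de_K(\om)^{sp}}\,d\om.
$$
\end{thm}

For the sector $W_\theta=\{(r\cos\phi,r\sin\phi)\colon r>0,\ 0<\phi<\theta\}$, the problem \eqref{cone} is one-dimensional, and we can describe its dependence on the angle. Put
\begin{equation}\label{mu}
\mu(\phi)=\int_0^\phi\int_1^\infty\frac{2t\left(1-t^{(sp-2)/p}\right)^p}{(1-2t\cos\chi+t^2)^{1+sp/2}}\,dt\,d\chi,\qquad
B(\theta)=\frac{\int_0^\theta\mu(\phi)\,d\phi}{\int_0^{\theta/2}(\sin\phi)^{-sp}\,d\phi}.
\end{equation}

\begin{thm}\label{thm3}
Let $p>1$ and $0<s<1/p$. There is $\theta_*=\theta_*(s,p)\in(0,\pi)$ such that, for all $d\geq2$ and $0<\theta\leq\pi$,
$$
\cH(W_\theta\times\R^{d-2})=\cD_d\quad\text{if and only if}\quad\theta\geq\theta_*.
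$$
The ratio $\cH(W_\theta\times\R^{d-2})/\cD_d$ does not depend on $d$, and it is a continuous, strictly increasing map of $(0,\theta_*]$ onto $(0,1]$. Moreover,
\begin{equation}\label{narrow}
\cH(W_\theta)\leq B(\theta),\qquad\lim_{\theta\to0}\frac{\cH(W_\theta)}{B(\theta)}=1.
\end{equation}
\end{thm}

For the Dirichlet integral, the reduction of a cone to the sphere and the existence of a critical angle are due to Davies \cite{Da}. That angle, about $1.546\pi$, was determined by Barbatis and Tertikas \cite{BT}. In the local problem the constant therefore drops only for nonconvex sectors, whereas here it drops within the convex class.

Theorem \ref{thm2} also gives information on general epigraphs. For a convex Lipschitz function $f$, let $f_\infty(x')=\lim_{n\to\infty}f(nx')/n$. We write $K_f=\Om_{f_\infty}$ for the asymptotic cone and $\Sigma_f=K_f\cap\Sd$.

\begin{cor}\label{cor}
Let $d\geq2$, $p>1$ and $0<s<1/p$.

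\noindent(1) For every convex Lipschitz function $f$,
\begin{equation}\label{bounds}
\cD_1\min_{\nu\in\Sd}\int_{\Sigma_f}|e\cdot\nu|^{sp}\,de\leq\cH(\Om_f)\leq\cH(K_f),\qquad
\lim_{s\to0}\frac{\cH(\Om_f)}{\cD_d}=\frac{2|\Sigma_f|}{|\Sd|}.
\end{equation}
The limit is smaller than $1$ unless $f$ is affine.

\noindent(2) Let $p>d$ and $s\geq s_0>0$. There is $C=C(d,p,s_0)$ such that $\cH(\Om_f)<\cD_d$ for $f(x')=L|x'|$ whenever $L(1+L)^{d-1}\geq C(1-sp)^{1-p}$.
\end{cor}

Thus every convex Lipschitz epigraph other than a half-space has the constant $\cD_d$ for $s$ near $1/p$, and a strictly smaller one for $s$ near $0$. In particular, $\theta_*\to\pi$ as $s\to0$ and $\theta_*\to0$ as $s\to1/p$. In the second limit, $\theta_*\approx(1-sp)^{(p-1)/2}$ if $p>2$.

Our method comes from Kijaczko's work on Triebel--Lizorkin seminorms \cite{K}. One fixes the ratio $t=|y|/|x|$ and applies Minkowski's inequality, using that dilation by $t$ multiplies the weighted norm by a known factor. This requires no ground state, and none is known in the present problem. We use the idea along each ray of a cone, then on bounded intervals with a cutoff, and finally for one large dilation factor, to obtain a remainder term. The decomposition of the energy into lines is taken from \cite{LS}. The remainder term is of Maz'ya's type \cite{Ma}. Fractional versions of it on the half-space appear in \cite{KS,DY}, and \cite{DY} also uses an angular reduction. We prove the version needed on epigraphs directly. The monotonicity argument in Theorem \ref{thm3} is close in spirit to the rearrangement on an interval of Garsia and Rodemich \cite{GR}.

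Two points are left open. We have no closed formula for $\theta_*$ or for the infimum in \eqref{cone} when it is below $\cD_d$. For a general nonconical epigraph violating \eqref{assumption} we obtain only \eqref{bounds}, and we do not know whether $\cH(\Om_f)=\cH(K_f)$, even for $d=2$.

\medskip
\noindent\textbf{Notation}. From now on,
$$
\al=sp\in(0,1),\qquad\be=\frac{1-\al}{p},\qquad\ga=\frac{d-\al}{p}.
$$
We write $a\lesssim b$ for $a\leq Cb$, and $a\approx b$ for $a\lesssim b\lesssim a$. Unless stated otherwise, constants depend only on $d$, $p$ and a lower bound $s_0$ for $s$, so they stay bounded as $\al\to1$. For an interval $I$, the energy $\cE_I$ is taken with $d=1$. By mollification, \eqref{Hardy} extends to compactly supported Lipschitz functions. We use the Beta integrals
\begin{equation}\label{beta}
\int_{\Sd}(e_d)_+^\al\,de=\frac{\cD_d}{\cD_1},\qquad\int_{\R^{d-2}}\frac{dz}{(1+|z|^2)^{(d+\al)/2}}=\frac{\cD_d}{\cD_2}.
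\end{equation}

\section{Proofs}
For $0<\la<1$ and $a,b\in\R$, define
$$
R_\la(a,b)=|a-b|^p-(1-\la)^{p-1}\left(|a|^p-\la^{1-p}|b|^p\right).
$$
Convexity of $|\cdot|^p$, applied to $a=(1-\la)\frac{a-b}{1-\la}+\la\frac b\la$, gives $R_\la\geq0$. This is the pointwise form of Minkowski's inequality; compare \cite[Lemma 2.6]{FS1}. The function $\la^{-1}\left((1-\la/2)^{p-1}-(1-\la)^{p-1}\right)$ extends to a positive continuous function on $[0,1]$. If $c_p>0$ is its minimum, then
\begin{equation}\label{Rlower}
R_\la(a,b)\geq R_\la(a,b)-R_{\la/2}(a,b)\geq c_p\la|a|^p-(2/\la)^{p-1}|b|^p.
\end{equation}

The following lemma gives the gain in Hardy's inequality on a half-line and bounds the loss on a bounded interval.

\begin{lem}\label{Lemma}
Let $p>1$ and $0<s_0\leq s<1/p$, and let $u$ be a bounded measurable function on $(0,\infty)$ with bounded support.

\noindent(1) We have
$$
\cE_{(0,\infty)}(u)=\cD_1\int_0^\infty\frac{|u(x)|^p}{x^\al}\,dx+2\int_0^\infty\int_x^\infty\frac{R_{(x/y)^\be}(u(x),u(y))}{(y-x)^{1+\al}}\,dy\,dx.
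$$
(2) There is $C=C(p,s_0)$ such that, for every $\ell>0$,
$$
\cE_{(0,\ell)}(u)\geq\int_0^\ell|u(x)|^p\left(V_\ell(x)+V_\ell(\ell-x)\right)dx,\qquad V_\ell(x)=\frac{\cD_1}{x^\al}-\frac{C(1-\al)^{p-1}}{(\ell x)^{\al/2}}.
$$
\end{lem}

\begin{proof}
For $t>1$ let $\la=t^{-\be}$, so that $\la^{1-p}t^{\al-1}=\la$. The substitution $y=tx$ gives
$$
\cE_{(0,\infty)}(u)=2\int_1^\infty\frac{dt}{(t-1)^{1+\al}}\int_0^\infty|u(x)-u(tx)|^p\,\frac{dx}{x^\al}.
$$
For each $t$, the inner integral equals
$$
\int_0^\infty R_\la(u(x),u(tx))\,\frac{dx}{x^\al}+(1-\la)^p\int_0^\infty|u(x)|^p\,\frac{dx}{x^\al}.
$$
Both terms are nonnegative. Integrating in $t$ and recalling \eqref{D}, we get part (1).

In part (2) we may take $\ell=1$, by scaling. Since $(1-y)+x\leq1$ for $x<y$, we have $\cE_{(0,1)}(u)\geq J(u)+J(u(1-\cdot))$, where
$$
J(u)=2\int_0^1\int_x^1(1-y)\frac{|u(x)-u(y)|^p}{(y-x)^{1+\al}}\,dy\,dx.
$$
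It suffices to show that $J(u)\geq\int_0^1|u|^pV_1$. The same substitution and $R_\la\geq0$ yield
$$
J(u)\geq2\int_1^\infty\frac{(1-\la)^{p-1}\,dt}{(t-1)^{1+\al}}\int_0^1\big((1-tx)_+-\la(1-x)\big)|u(x)|^p\,\frac{dx}{x^\al}.
$$
As $1-\la\leq\be\log t\leq t-1$,
\begin{align*}
(1-tx)_+-\la(1-x)&=(1-\la)(1-x)-\min\{(t-1)x,1-x\}\\
&\geq(1-\la)-2\min\{(t-1)x,1\}.
\end{align*}
The term $1-\la$ produces $\cD_1\int_0^1|u|^px^{-\al}\,dx$. To estimate the other term, put $\ve=\min\{\al/2,p-1\}$. The inequality $\log(1+h)\leq h^\nu/\nu$, with $\nu=\ve/(p-1)\leq1$, shows that $(1-\la)^{p-1}\lesssim\be^{p-1}(t-1)^\ve$. Hence, for $0<x<1$,
\begin{align*}
\int_1^\infty\frac{(1-\la)^{p-1}\min\{(t-1)x,1\}}{(t-1)^{1+\al}}\,dt&\lesssim\be^{p-1}x^{\al-\ve}\left(\frac1{1-\al+\ve}+\frac1{\al-\ve}\right)\\
&\lesssim(1-\al)^{p-1}x^{\al/2}.
\end{align*}
This proves part (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
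For a point $x$ of an open convex set and a unit vector $e$, let $\tau_e(x)\in(0,\infty]$ be the distance from $x$ to the boundary in the direction $e$. A \emph{chord} is a nonempty intersection of the set with a line.

We first work in the plane. Let $f\colon\R\to\R$ be convex and $L$-Lipschitz, let $G\subset\R^2$ be its epigraph, and let $u\in C_c^1(G)$. The dimension $d$ enters only through the kernel
$$
k(h)=|h_1|^{d-2}|h|^{-d-\al},\qquad h\in\R^2.
$$
We claim that \eqref{assumption} implies
\begin{equation}\label{planar}
\begin{split}
\cF(u)&:=\int_G\int_G|u(x)-u(y)|^pk(y-x)\,dy\,dx\\
&\geq\cD_1\int_G|u(x)|^p\int_{\mathbb S^1}\frac{|e_1|^{d-2}}{\tau_e(x)^\al}\,de\,dx=:\cM(u).
\end{split}
\end{equation}
Set $M=\max\{1,L\}$ and $\rho(x)=x_2-f(x_1)$. For $a\in\R$, let
$$
w_a(x)=\left(\frac{\rho(x)}{\max\{\rho(x),M|x_1-a|\}}\right)^{\al/2}\leq1,\qquad A(a)=\int_G\frac{|u(x)|^p}{\rho(x)^\al}\,w_a(x)\,dx.
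$$
Note that $\sup_aA(a)<\infty$.

\smallskip
\emph{Step 1: the loss on bounded chords.} Polar coordinates in $y-x$ give
\begin{equation}\label{lines}
\cF(u)=\frac12\int_{\mathbb S^1}|e_1|^{d-2}\int_{e^\perp}\cE_{I(e,z)}\big(u(z+\cdot\,e)\big)\,dz\,de,\qquad I(e,z)=\{r\colon z+re\in G\}.
\end{equation}
We apply Lemma \ref{Lemma}(1) to the chords which are half-lines and Lemma \ref{Lemma}(2) to the bounded ones. Chords which are whole lines are discarded; on them $\tau_{\pm e}=\infty$. The terms containing $\cD_1$ add up to $\cM(u)$.

Suppose that some chord with direction $e$ is bounded. Then $e$ is not vertical, and its slope $m=e_2/e_1$ satisfies $|m|\leq L$. The chords with this direction project onto the strict sublevel sets of the convex function $x_1\mapsto f(x_1)-mx_1$. One of these sets is bounded and nonempty, so the function attains its minimum at some point $a=a(e)$. This point lies in the projection of every chord with direction $e$. Moreover, along such a chord $\rho$ is a $2M$-Lipschitz function of $x_1$. Therefore
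$$
\tau_{\pm e}(x)\geq\frac{\rho(x)}{2M},\qquad\ell:=\tau_e(x)+\tau_{-e}(x)\geq\max\left\{\frac{\rho(x)}M,|x_1-a|\right\},
$$
and so
$$
\big(\ell\,\tau_{\pm e}(x)\big)^{-\al/2}\leq2M\rho(x)^{-\al}w_a(x).
$$
The directions with $|m|\leq L$ have measure $4\arctan L\leq2\pi L/M$. We conclude that
\begin{equation}\label{loss}
\cF(u)\geq\cM(u)+2\cR(u)-C(1-\al)^{p-1}L\sup_aA(a),
\end{equation}
where
$$
\cR(u)=\iint_\Pi R_{\la(x,y)}(u(x),u(y))\,k(y-x)\,dy\,dx,\qquad\la(x,y)=\left(\frac{|x-z|}{|y-z|}\right)^\be.
$$
Here $\Pi$ is the set of pairs $(x,y)$ lying on a chord which is a half-line, with $x$ between the endpoint $z$ and $y$.

\smallskip
\emph{Step 2: the gain on half-lines.} We show that
\begin{equation}\label{gain}
\cR(u)\gtrsim M^{1-d}A(a)\qquad\text{for all }a\in\R.
\end{equation}
Let $\Lambda\geq2$, to be fixed later. For $x\in G$, put
$$
T_x=\left\{y\in G\colon\Lambda\rho(x)<\rho(y)<2\Lambda\rho(x),\ |y_1-x_1|<\frac{\rho(y)}{8M}\right\}.
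$$
Let $y\in T_x$ and $h=y-x$. Since $h_2=\rho(y)-\rho(x)+f(y_1)-f(x_1)$, we have $\frac38\rho(y)\leq h_2\leq\frac98\rho(y)$. In particular $|h|\approx\rho(y)$. The derivative of $r\mapsto\rho(x+rh)$ lies between $\frac14\rho(y)$ and $\frac54\rho(y)$. Hence $(x,y)\in\Pi$, and $z=x-r_0h$ with $r_0\geq\frac{4\rho(x)}{5\rho(y)}\geq\frac2{5\Lambda}$. It follows that
$$
\la(x,y)=\left(\frac{r_0}{1+r_0}\right)^\be\geq(3\Lambda)^{-\be}=:\la_0.
$$
The integrand of $\cR(u)$ is nonnegative, so we may restrict it to $y\in T_x$ and multiply it by $w_a(x)\leq1$. By \eqref{Rlower},
\begin{equation}\label{twoterms}
\cR(u)\geq\la_0\int_G\int_{T_x}\Big(c_p|u(x)|^p-2^{p-1}(3\Lambda)^{1-\al}|u(y)|^p\Big)w_a(x)\,k(y-x)\,dy\,dx.
\end{equation}

We estimate the two terms in the coordinates $(x_1,\rho)$, which preserve area. First,
$$
\int_{T_x}k(y-x)\,dy\approx\int_{\Lambda\rho(x)}^{2\Lambda\rho(x)}\left(\frac rM\right)^{d-1}\frac{dr}{r^{d+\al}}\approx M^{1-d}\Lambda^{-\al}\rho(x)^{-\al}.
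$$
Next fix $y$. The set $\{x\colon y\in T_x\}$ is a rectangle with sides $\rho(y)/(4M)$ and $\rho(y)/(2\Lambda)$. On this rectangle,
$$
k(y-x)\lesssim M^{2-d}\rho(y)^{-2-\al},\qquad w_a(x)\leq\left(\frac{\rho(y)}{\Lambda M|x_1-a|}\right)^{\al/2}.
$$
Since $\al/2<1/2$, the mean of $|x_1-a|^{-\al/2}$ over $|x_1-y_1|<\rho(y)/(8M)$ is at most an absolute constant times $\max\{|y_1-a|,\rho(y)/M\}^{-\al/2}$. The mean of $w_a$ over the rectangle is thus $\lesssim\Lambda^{-\al/2}w_a(y)$, and
$$
\int_{\{x\colon y\in T_x\}}w_a(x)\,k(y-x)\,dx\lesssim M^{1-d}\Lambda^{-1-\al/2}\rho(y)^{-\al}w_a(y).
$$
Both terms in \eqref{twoterms} are therefore finite, and
$$
\cR(u)\geq\la_0M^{1-d}\Lambda^{-\al}\left(c_1-C_1\Lambda^{-\al/2}\right)A(a),
$$
where $c_1,C_1>0$ depend only on $d$ and $p$. We choose $\Lambda=\Lambda(d,p,s_0)$ so that $C_1\Lambda^{-s_0p/2}\leq c_1/2$. Since $\la_0\geq(3\Lambda)^{-1}$, this proves \eqref{gain}.

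By \eqref{loss} and \eqref{gain}, inequality \eqref{planar} holds as soon as $(1-\al)^{p-1}LM^{d-1}$ is smaller than a constant depending on $d,p,s_0$. This follows from \eqref{assumption} if $c$ is small enough.

\smallskip
\emph{Step 3: vertical sections.} Now let $\Om=\Om_f\subset\R^d$ be as in the theorem. For $\xi\in\mathbb S^{d-2}$ and $z\in\xi^\perp\subset\R^{d-1}$, the function $u_{\xi,z}(x_1,x_2)=u(z+x_1\xi,x_2)$ is defined on the epigraph of $x_1\mapsto f(z+x_1\xi)$, which is convex and $L$-Lipschitz. Writing $x'=z+x_1\xi$ and $y'=x'+h_1\xi$, so that $dy'=\frac12|h_1|^{d-2}\,dh_1\,d\xi$, we get
$$
\cE_\Om(u)=\frac12\int_{\mathbb S^{d-2}}\int_{\xi^\perp}\cF(u_{\xi,z})\,dz\,d\xi.
$$
For $d=2$, both integrals are taken with respect to counting measure. In the coordinates $(e_1\xi,e_2)$, the surface measure of $\Sd$ is $\frac12|e_1|^{d-2}\,de\,d\xi$. Thus \eqref{planar} gives
$$
\cE_\Om(u)\geq\cD_1\int_\Om|u(x)|^p\int_{\Sd}\tau_e(x)^{-\al}\,de\,dx.
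$$
By convexity, for each $x\in\Om$ there is $\nu\in\Sd$ with $\Om\subset\{y\colon(y-x)\cdot\nu<\de_\Om(x)\}$. Consequently,
\begin{equation}\label{support}
\tau_e(x)^{-\al}\geq(e\cdot\nu)_+^\al\,\de_\Om(x)^{-\al},
\end{equation}
and \eqref{HardyEpi} follows from \eqref{beta}.

\smallskip
\emph{Step 4: optimality.} This step does not use \eqref{assumption}. After a translation, $f(0)=0$ and $f$ is differentiable at $0$. The sets $n\Om$ then increase to a half-space $\Om_0$. A function $u\in C_c^1(\Om_0)$ is supported in $n\Om$ for large $n$. Moreover, $\cE_{n\Om}(u)\leq\cE_{\Om_0}(u)$ and $\de_{n\Om}\leq\de_{\Om_0}$. Since $\cH(n\Om)=\cH(\Om)$, we obtain $\cH(\Om)\leq\cH(\Om_0)=\cD_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\|\cdot\|$ denote the norm of $L^p((0,\infty),r^{d-\al-1}dr)$, and let $u$ be Lipschitz with compact support in $K$. By symmetry we may integrate over $|y|>|x|$. With $x=r\om$ and $y=rt\si$,
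\begin{equation}\label{polar}
\cE_K(u)=2\int_\Sigma\int_\Sigma\int_1^\infty\frac{\|u(\cdot\,\om)-u(\cdot\,t\si)\|^p}{|\om-t\si|^{d+\al}}\,t^{d-1}\,dt\,d\si\,d\om.
\end{equation}
The function $g(\om)=\|u(\cdot\,\om)\|$ is Lipschitz, and $\|u(\cdot\,t\si)\|=t^{-\ga}g(\si)$. Minkowski's inequality and polar coordinates give
\begin{equation}\label{mink}
\cE_K(u)\geq\cQ(g),\qquad\int_K\frac{|u|^p}{\de_K^\al}\,dx=\cN(g),\qquad\int_K\frac{|u|^p}{|x|^\al}\,dx=\int_\Sigma g^p\,d\om.
\end{equation}
Hence $\cH(K)$ is at least the infimum in \eqref{cone}.

For the converse, suppose first that $g$ has compact support in $\Sigma$. Take $\eta\in C_c^1(\R)$ with $\|\eta\|_{L^p}=1$, and set
$$
u_n(r\om)=r^{-\ga}g(\om)\,n^{-1/p}\eta\left(\frac{\log r}n\right).
$$
Then $\int_K|u_n|^p\de_K^{-\al}\,dx=\cN(g)$ and
$$
\|u_n(\cdot\,\om)-u_n(\cdot\,t\si)\|\leq|g(\om)-t^{-\ga}g(\si)|+\frac{\log t}n\,g(\om)\|\eta'\|_{L^p}.
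$$
Since $p>\al>0$,
\begin{equation}\label{logint}
\int_{\Sd}\int_1^\infty\frac{(\log t)^p\,t^{d-1}}{|\om-t\si|^{d+\al}}\,dt\,d\si=\int_{|y|>1}\frac{(\log|y|)^p}{|\om-y|^{d+\al}}\,dy<\infty.
\end{equation}
By \eqref{polar}, $\cE_K(u_n)^{1/p}\leq\cQ(g)^{1/p}+O(1/n)$. Therefore $\cH(K)\cN(g)\leq\cQ(g)$.

For a general $g$, put $g_\ve=g\min\{1,(\de_K/\ve-1)_+\}$ and $h=g-g_\ve$. In the rest of this proof, constants may depend on $g$ and $K$. The function $h$ is bounded uniformly in $\ve$, has Lipschitz constant $\lesssim1/\ve$, and vanishes outside $S_\ve=\{\om\in\Sigma\colon\de_K(\om)<2\ve\}$. As $\partial K$ is Lipschitz, $|S_\ve|\lesssim\ve$. The identity $|\om-t\si|^2=(t-1)^2+t|\om-\si|^2$ implies
\begin{equation}\label{kernel}
\int_1^\infty\frac{t^{d-1}\,dt}{|\om-t\si|^{d+\al}}\approx|\om-\si|^{1-d-\al}.
\end{equation}
We also have $|h(\om)-t^{-\ga}h(\si)|\leq|h(\om)-h(\si)|+\ga|h(\om)|\log t$. Together with \eqref{logint} and \eqref{kernel}, this gives
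$$
\cQ(h)\lesssim\int_{S_\ve}\left(1+\int_{\Sd}\frac{\min\{1,|\om-\si|/\ve\}^p}{|\om-\si|^{d-1+\al}}\,d\si\right)d\om\lesssim\ve^{1-\al}.
$$
Because $\cQ^{1/p}$ is a seminorm, $\cQ(g_\ve)\to\cQ(g)$ as $\ve\to0$. Also $\cN(g_\ve)\to\cN(g)$ by monotone convergence. Thus $\cH(K)\cN(g)\leq\cQ(g)$, and \eqref{cone} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
In this proof, constants may depend on $s$.

\smallskip
\emph{Step 1: reduction to the plane.} Let $d\geq3$. For $u\in C_c^1(W_\theta\times\R^{d-2})$,
$$
\cE_{W_\theta\times\R^{d-2}}(u)=\int_{W_\theta}\int_{W_\theta}\int_{\R^{d-2}}\frac{\|u(x,\cdot)-u(y,\cdot+z)\|_{L^p}^p}{(|x-y|^2+|z|^2)^{(d+\al)/2}}\,dz\,dy\,dx.
$$
By Minkowski's inequality and \eqref{beta}, this is at least $(\cD_d/\cD_2)\,\cE_{W_\theta}(v)$, where $v(x)=\|u(x,\cdot)\|_{L^p}$.

Conversely, let $v\in C_c^1(W_\theta)$ and $\eta\in C_c^1(\R^{d-2})$ with $\|\eta\|_{L^p}=1$, and take $u(x,z)=v(x)\,n^{(2-d)/p}\eta(z/n)$. The norm in the numerator is at most
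$$
|v(x)-v(y)|+|v(x)|\min\{2,\|\nabla\eta\|_{L^p}|z|/n\}.
$$
The $p$-th power of the second term has integral $O(n^{-\al})$ against the kernel. In both directions, the weighted norms of $u$ and $v$ coincide. Hence $\cH(W_\theta\times\R^{d-2})/\cD_d=\cH(W_\theta)/\cD_2$. From now on $d=2$.

\smallskip
\emph{Step 2: splitting the angular energy.} We write $\cQ_\theta$ and $\cN_\theta$ for the functionals of Theorem \ref{thm2}, acting on functions on $[0,\theta]$. The weight in $\cN_\theta$ is $\de_\theta^{-\al}$, with $\de_\theta(\phi)=\sin\min\{\phi,\theta-\phi\}$. For $t>1$, $\la=t^{-\ga}$ and $a,b\geq0$, let
\begin{align*}
k_t(\chi)&=2t(1-2t\cos\chi+t^2)^{-1-\al/2},\\
r_t(a,b)&=R_\la(a,\la b)=|a-\la b|^p-(1-\la)^{p-1}(a^p-\la b^p).
\end{align*}
The kernel $k_t$ is even, bounded, and decreasing on $[0,\pi]$. In particular, $\mu$ is concave on $[0,\pi]$ and $\mu'\geq\mu'(\pi)>0$. It is finite by \eqref{logint}. For Lipschitz $g\geq0$, the symmetry of $k_t$ gives
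\begin{equation}\label{split}
\cQ_\theta(g)=\cR_\theta(g)+\int_0^\theta m_\theta\,g^p\,d\phi,\qquad m_\theta(\phi)=\mu(\phi)+\mu(\theta-\phi),
\end{equation}
where
$$
\cR_\theta(g)=\int_1^\infty\int_0^\theta\int_0^\theta r_t(g(\phi),g(\psi))\,k_t(\phi-\psi)\,d\psi\,d\phi\,dt.
$$
We have $r_t\geq0$ and $r_t(a,a)=0$. By convexity of $|\cdot|^p$,
\begin{equation}\label{submod}
r_t(a,b)+r_t(a',b')\leq r_t(a,b')+r_t(a',b)\qquad\text{for }a\geq a',\ b\geq b'.
\end{equation}
Taking $g=1$ in Theorem \ref{thm2}, we obtain
\begin{equation}\label{upper}
\cH(W_\theta)\leq\frac{\cQ_\theta(1)}{\cN_\theta(1)}=B(\theta)\leq2\mu(\theta)\longrightarrow0,\qquad\theta\to0.
\end{equation}

\smallskip
\emph{Step 3: monotonicity.} Let $0<\vt<\theta\leq\pi$, $H=\cH(W_\vt)$ and $\kappa=\mu'(\pi)(\theta-\vt)>0$. We prove that
\begin{equation}\label{improved}
\cE_{W_\theta}(u)\geq\int_{W_\theta}|u(x)|^p\left(\frac H{\de_{W_\theta}(x)^\al}+\frac\kappa{|x|^\al}\right)dx,\qquad u\in C_c^1(W_\theta).
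\end{equation}
Define the integrable functions
$$
U=H\de_\vt^{-\al}-m_\vt\quad\text{on }[0,\vt],\qquad V=H\de_\theta^{-\al}-m_\theta+\kappa\quad\text{on }[0,\theta].
$$
By Theorem \ref{thm2} and \eqref{split},
\begin{equation}\label{known}
\int_0^\vt Uh^p\leq\cR_\vt(h)\qquad\text{for all Lipschitz }h\geq0.
\end{equation}
By \eqref{mink} and \eqref{split}, it suffices to show that $\int_0^\theta Vg^p\leq\cR_\theta(g)$ for Lipschitz $g\geq0$. We do this by deleting a set on which $g$ is smallest and closing the gaps.

For a measurable set $Z\subset[0,\theta]$ with $|Z|=\theta-\vt$, let $Z^c=[0,\theta]\setminus Z$ and $P(\phi)=|[0,\phi]\cap Z^c|$. The map $P$ is nondecreasing and $1$-Lipschitz. It carries Lebesgue measure on $Z^c$ to Lebesgue measure on $[0,\vt]$. The numbers $\phi-P(\phi)$ and $(\theta-\phi)-(\vt-P(\phi))$ are nonnegative, and their sum is $\theta-\vt$. Therefore, for every such $Z$,
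\begin{equation}\label{VU}
V\leq U\circ P.
\end{equation}
The function $U$ is smallest at $\vt/2$, because $\mu$ is concave. Also $\int_0^\vt U\leq0$, by \eqref{known} with $h=1$. Hence $U(\vt/2)\leq0$. Applying \eqref{VU} to the middle interval $Z=(\vt/2,\theta-\vt/2)$, we find
\begin{equation}\label{pospart}
\int_0^\theta V_+\leq\int_0^\vt U_+.
\end{equation}

Given $g$, now choose a level $v\geq0$ and a set $Z$ of measure $\theta-\vt$ with $\{g<v\}\subset Z\subset\{g\leq v\}$. The function $g_1=\max\{g,v\}$ equals $g$ on $Z^c$ and $v$ on $Z$, so $g_1'=0$ almost everywhere on $Z$. It follows that $|g_1(\phi)-g_1(\psi)|\leq\|g'\|_\infty|P(\phi)-P(\psi)|$. Thus $g_1=h\circ P$ for a Lipschitz function $h\geq v$ on $[0,\vt]$. By \eqref{pospart} and \eqref{VU},
$$
\int_ZV_+\leq\int_{Z^c}(U_+\circ P-V_+)\leq\int_{Z^c}(U\circ P-V).
$$
The last integrand is nonnegative. Since $g\leq v$ on $Z$ and $g\geq v$ on $Z^c$,
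$$
\int_0^\theta Vg^p\leq\int_{Z^c}Vg^p+v^p\int_ZV_+\leq\int_{Z^c}(U\circ P)\,g^p=\int_0^\vt Uh^p\leq\cR_\vt(h).
$$

We must still check that $\cR_\vt(h)\leq\cR_\theta(g)$. By \eqref{submod}, $r_t\geq0$ and $r_t(v,v)=0$, replacing both arguments of $r_t$ by their maxima with $v$ does not increase its value. So $\cR_\theta(g_1)\leq\cR_\theta(g)$. Next fix $t$, and for $a,b\geq v$ put
$$
q(a)=r_t(a,v)+r_t(v,a),\qquad S(a,b)=r_t(a,v)+r_t(v,b)-r_t(a,b).
$$
Both functions are nonnegative, the second by \eqref{submod}, and both vanish when an argument equals $v$. Hence
\begin{align*}
\int_0^\theta\int_0^\theta r_t(g_1(\phi),g_1(\psi))\,k_t(\phi-\psi)\,d\psi\,d\phi
&=\int_{Z^c}q(g_1(\phi))\left(\int_0^\phi k_t+\int_0^{\theta-\phi}k_t\right)d\phi\\
&\quad-\int_{Z^c}\int_{Z^c}S(g_1(\phi),g_1(\psi))\,k_t(\phi-\psi)\,d\psi\,d\phi.
\end{align*}
The corresponding integral for $h$ over $[0,\vt]^2$ is given by the same right-hand side, with two changes. The upper limits $\phi$ and $\theta-\phi$ become $P(\phi)$ and $\vt-P(\phi)$, which are not larger. In the last integral, $k_t(\phi-\psi)$ becomes $k_t(P(\phi)-P(\psi))$, which is not smaller. Integrating in $t$, we get $\cR_\vt(h)\leq\cR_\theta(g_1)$. This proves \eqref{improved}. In particular, $\cH(W_\theta)$ is nondecreasing in $\theta$.

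\smallskip
\emph{Step 4: the critical angle.} Up to a rotation, $W_\theta$ is the epigraph of $L|x_1|$, with $L=\cot(\theta/2)$. For this function, only $a=0$ occurs in Step 1 of the proof of Theorem \ref{thm1}, so the supremum in \eqref{loss} can be replaced by $A(0)$. Moreover, $\rho=\sqrt{1+L^2}\,\de_{W_\theta}$ and $|x|\leq3\max\{\rho(x),M|x_1|\}$. With $\zeta(x)=(\de_{W_\theta}(x)/|x|)^{\al/2}$, it follows from \eqref{loss} and \eqref{support} that
$$
\cE_{W_\theta}(u)\geq\int_{W_\theta}\frac{|u|^p}{\de_{W_\theta}^\al}\,(\cD_2-C_\theta\zeta)\,dx.
$$
We add $\ve$ times this inequality to $1-\ve$ times \eqref{improved}. This gives
\begin{align*}
\cH(W_\theta)&\geq H+\ve(\cD_2-H)+\min_{\zeta\in\R}\left((1-\ve)\kappa\zeta^2-\ve C_\theta\zeta\right)\\
&=H+\ve(\cD_2-H)-\frac{\ve^2C_\theta^2}{4(1-\ve)\kappa}.
\end{align*}
Taking $\ve$ small, we see that $\cH(W_\theta)>\cH(W_\vt)$ whenever $\cH(W_\vt)<\cD_2$.

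The function $\theta\mapsto\cH(W_\theta)$ is continuous on $(0,\pi)$, since nearby sectors are images of each other under linear maps close to the identity. By Theorem \ref{thm1} and Step 4 of its proof, this function never exceeds $\cD_2$ and equals $\cD_2$ near $\pi$. By \eqref{upper}, it tends to $0$ as $\theta\to0$. Hence $\theta_*=\min\{\theta\colon\cH(W_\theta)=\cD_2\}$ lies in $(0,\pi)$ and has the stated properties.

\smallskip
\emph{Step 5: narrow sectors.} We use Lemma \ref{Lemma}(2) with $\ell=1$. Since $V_1(x)\geq\frac12\cD_1x^{-\al}-C$, every bounded $u$ satisfies
$$
\int_0^1\frac{|u(x)|^p}{\min\{x,1-x\}^\al}\,dx\lesssim\cE_{(0,1)}(u)+\int_0^1|u|^p\,dx.
$$
If $u$ has mean zero, the last integral is at most $\cE_{(0,1)}(u)$, by Jensen's inequality. Let $\bar g$ be the mean of a Lipschitz function $g\geq0$ on $(0,\theta)$. Then, uniformly in $\theta$,
$$
\cN_\theta(g-\bar g)\lesssim\cE_{(0,\theta)}(g)\lesssim\cQ_\theta(g)+\int_0^\theta m_\theta\,g^p\leq2\cQ_\theta(g).
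$$
The first inequality follows by scaling. The second uses \eqref{kernel} and $|a-b|\leq|a-\la b|+(1-\la)b$. The third follows from \eqref{split}.

By \eqref{upper}, the infimum in \eqref{cone} may be restricted to $g$ with $\cN_\theta(g)=1$ and $\cQ_\theta(g)\leq B(\theta)$. For such $g$ we have $\cN_\theta(g-\bar g)\lesssim B(\theta)$, and so $\bar g\,\cN_\theta(1)^{1/p}\geq1-CB(\theta)^{1/p}$. Concavity of $\mu$ gives $\cQ_\theta(1)\geq\theta\mu(\theta)$, while $\cN_\theta(1)\approx\theta^{1-\al}$. Thus
$$
m_\theta\leq2\mu(\theta)\lesssim B(\theta)\theta^{-\al}\leq B(\theta)\de_\theta^{-\al}.
$$
Using \eqref{split} and Minkowski's inequality, we arrive at
$$
\cQ_\theta(g)^{1/p}\geq\bar g\,\cQ_\theta(1)^{1/p}-\left(\int_0^\theta m_\theta|g-\bar g|^p\right)^{1/p}\geq B(\theta)^{1/p}\left(1-CB(\theta)^{1/p}\right).
$$
Since $B(\theta)\to0$, this and \eqref{upper} prove \eqref{narrow}.
\end{proof}

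\begin{proof}[Proof of Corollary \ref{cor}]
(1) As in \eqref{lines}, $\cE_{\Om_f}(u)$ is half the integral over $e\in\Sd$ and $z\in e^\perp$ of the energies on chords. We keep only $e\in\pm\Sigma_f$. For $e\in\Sigma_f$ we have $\tau_e=\infty$, so Lemma \ref{Lemma}(1) gives
$$
\cE_{\Om_f}(u)\geq\cD_1\int_{\Om_f}|u(x)|^p\int_{\Sigma_f}\tau_{-e}(x)^{-\al}\,de\,dx.
$$
For these $e$, \eqref{support} forces $e\cdot\nu\leq0$. Applied to $-e$, it yields the lower bound in \eqref{bounds}.

For the upper bound, assume $f(0)=0$. The sets $\Om_f/n$ decrease, and their intersection lies between $K_f$ and its closure. For $u\in C_c^1(K_f)$, dominated convergence gives $\cE_{\Om_f/n}(u)\to\cE_{K_f}(u)$. Also $\de_{\Om_f/n}$ decreases to $\de_{K_f}$ on $K_f$. Hence $\cH(\Om_f)\leq\cH(K_f)$.

Now let $s\to0$. In the integrals defining $\cD_1$ and $\cQ(1)$, the range $1<t<T$ gives a bounded contribution for each fixed $T$, while $\al\int_T^\infty t^{-1-\al}\,dt\to1$. Letting $s\to0$ and then $T\to\infty$, we find
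$$
\al\cD_1\to2,\qquad\al\cD_d\to|\Sd|,\qquad\al\cQ(1)\to2|\Sigma_f|^2.
$$
By Theorem \ref{thm2}, $\cH(K_f)\leq\cQ(1)/|\Sigma_f|$, because $\de_{K_f}\leq1$ on $\Sigma_f$. On the other hand, uniformly in $\nu$,
$$
\int_{\Sigma_f}|e\cdot\nu|^\al\,de\geq|\Sigma_f|-\int_{\Sd}(1-|e_d|^\al)\,de\longrightarrow|\Sigma_f|.
$$
Thus $\al\cH(\Om_f)\to2|\Sigma_f|$, which gives the limit in \eqref{bounds}. If the limit equals $1$, then $K_f$ is a half-space, so $f_\infty$ is linear. The convex function $f-f_\infty$ is bounded above by $f(0)$ and is therefore constant.

(2) Taking $C\geq2^{d-1}$, we have $L\geq1$. The set $\Sigma_f$ is a spherical cap of radius $\approx1/L$. Since $|\om-t\si|\geq t-1$ and $p>d$,
$$
\cQ(1)\leq2|\Sigma_f|^2\int_1^\infty\frac{(1-t^{-\ga})^p\,t^{d-1}}{(t-1)^{d+\al}}\,dt\lesssim L^{2-2d},\qquad\cN(1)\gtrsim\frac{L^{1-d+\al}}{1-\al}.
$$
Theorem \ref{thm2} gives $\cH(\Om_f)\lesssim(1-\al)L^{-(d-1+\al)}$. By assumption, $L^d\geq2^{1-d}C(1-\al)^{1-p}$. We raise this to the power $1-(1-\al)/d\geq1/2$ and use $(1-\al)^{1-\al}\geq e^{-1/e}$. The result is $L^{d-1+\al}\gtrsim C^{1/2}(1-\al)^{1-p}$, and so
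$$
\cH(\Om_f)\lesssim C^{-1/2}(1-\al)^p.
$$
The range $2<t<3$ in \eqref{D} shows that $\cD_d\gtrsim(1-\al)^p$. Hence $\cH(\Om_f)<\cD_d$ when $C$ is large enough.
\end{proof}

\end{document}
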